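\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{set}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gen}{gen}
\newcommand{\NEbar}{\overline{\mathrm{NE}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sano's formula for Seshadri constants]
{A short proof of Sano's formula for Seshadri constants on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20, 14J26}
\keywords{Seshadri constants, rational surfaces, anticanonical pencils}

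\begin{abstract}
We give a short proof of Sano's formula for the Seshadri constant at a general
point of a rational surface with an anticanonical pencil.
First, we compute the constant at one well-chosen point from a single extremal ray.
Secondly, we bound the degree of the curve spanning this ray, and spread the result
to an open set by Riemann--Roch.
The degree bound is explicit for any number of blown-up points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\mathbb{K}$ is algebraically closed of characteristic zero,
and all surfaces are smooth and projective.

Seshadri's criterion for ampleness \cite[Theorem 1.4.13]{Laz} led Demailly
\cite{Dem} to the following invariant.

\begin{defn}
The {\em Seshadri constant} of an ample line bundle $L$ at a point $x$ of a
surface $X$ is
\[
\eps(L,x):=\inf_{B}\frac{L\cdot B}{\mult_x B},
\]
where $B$ runs through the irreducible curves containing $x$.
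\end{defn}

\begin{rem}
Let $S_x\to X$ be the blow-up at $x$, with exceptional curve $E$.
Then $\eps(L,x)$ is the largest $t$ for which $L-tE$ is nef on $S_x$, and
$0<\eps(L,x)\le\sqrt{L^2}$ (see \cite[Section 5.1]{Laz}).
The value at a very general point is written $\eps_{\gen}(L)$.
For countable $\mathbb{K}$, it is defined after an uncountable field extension.
\end{rem}

Broustet \cite{Br} found these constants for the anticanonical bundles of del Pezzo
surfaces. Sano extended the computation at a general point as follows.
(Theorem \ref{main} is the detailed version.)

\begin{thm}[{Sano \cite[Theorem 1.7]{S}}]\label{mainintro}
Let $X\not\simeq\PP^2$ be a rational surface with $h^0(X,-K_X)\ge2$, and let $L$ be
an ample line bundle on $X$. There is a finite, possibly empty, set $\Psi$ of
divisor classes with the following property. For $x$ in a dense open subset of $X$,
each $C\in\Psi$ is the class of a $-1$-curve on $S_x$ with $E\cdot C>0$, and
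\[
\eps(L,x)=\min\Big\{-K_X\cdot L,\ \min_{C\in\Psi}\frac{L\cdot C}{E\cdot C}\Big\}.
\]
If $K_X^2\ge0$ and $-K_X\cdot L\le\sqrt{L^2}$, this number is $-K_X\cdot L$.
\end{thm}

In particular $\eps_{\gen}(L)$ is rational. Related rationality results are in
\cite{HH,KMR}, and Sano's method is applied to blow-ups of Hirzebruch surfaces in
\cite{HJSS}. A single anticanonical curve would not suffice: Laface and Ugaglia
\cite{LU} recently found an irrational $\eps_{\gen}(L)$ on the blow-up of $\PP^2$ at
nine very general points.

\vspace{5mm}

The only earlier proof of the full theorem that we know is the one in \cite{S}.
It starts from the description in \cite{LH} of the cone of curves of an
anticanonical surface. It then shows, by a case-by-case study of caps on a sphere,
that only finitely many $-1$-classes and $-2$-classes are relevant. Finally it
removes the $-2$-curves using torsion in the Picard scheme of an anticanonical
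divisor, and treats the fixed components of $|{-}K_{S_x}|$ separately.

We reverse the order. We first compute $\eps(L,p)$ at one point $p$, which may be
chosen to satisfy countably many conditions, so no finiteness is needed.
The value turns out to be rational, and then Riemann--Roch gives the finiteness
needed to pass to an open set. The spherical geometry, the bounds for
$-2$-classes, the Picard scheme and the result of \cite{LH} all drop out.
Degree estimates enter only to make the formula explicit, and they concern a single
curve. They also give a bound for blow-ups of $\PP^2$ at ten or more points, which
is mostly left implicit in \cite{S}.

Several ingredients are borrowed. Controlling $-2$-curves by restriction to an
anticanonical divisor is a classical idea (see \cite{Har}), and it is used in
\cite[Claim 4.8]{S}. Our Lemma \ref{point} ends in the same contradiction as that
claim, but reaches it with a Wronskian. The upper bound (\ref{upper}) and the
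integrality estimate in Lemma \ref{bound}(a) also come from \cite{S}. The use of
Riemann--Roch in Proposition \ref{open} follows Oguiso's proof of
semicontinuity \cite{O}. The contractions in Lemma \ref{bound}(b) are the usual
minimal model program for an adjoint divisor.

\subsection*{The plan of this note}
Section \ref{notation} fixes notation and lists the textbook facts that we use.
Section \ref{state} states the detailed formula, and Section \ref{prfmain} proves it.
We compute the constant at one point in \ref{first}, bound the degree in
\ref{boundsub}, and pass to an open set in \ref{final}.
In \ref{hirz} we deduce Theorem \ref{mainintro}, and \ref{exsection} contains an example.
We do not revisit the application to log del Pezzo surfaces given in \cite{S}.

\section{Notation}\label{notation}

Let $X$ be a rational surface. A divisor class on $X$ and its pull-back to $S_x$ get
the same name. The lattice $\Pic S_x=\Pic X\oplus\mathbb{Z}E$ and the canonical class
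$K:=K_X+E$ do not depend on $x$, so a class on one $S_x$ is a class on all of them.
A {\em $-1$-curve} is a smooth rational curve of self-intersection $-1$.
The minimum of the empty set is $+\infty$.

For a surface $S$, the closed cone of curves is $\NEbar(S)$, and its elements are
called {\em pseudo-effective}. Besides Riemann--Roch, duality and Bertini's theorem,
we use the following.

\begin{fact}\label{facts}
Let $S$ be a surface.
\begin{enumerate}
\item[(i)] {\rm(Hodge index theorem)} Let $A,P,Q$ be real classes with $A^2>0$,
$P^2\ge0$, $Q^2\ge0$, $A\cdot P>0$ and $A\cdot Q>0$. Then $P\cdot Q\ge0$, with equality
only if $P$ is a positive multiple of $Q$.
\item[(ii)] {\rm(Kleiman, \cite[1.18, 1.19]{KM})} A nef real class which is not ample
vanishes on an extremal ray of $\NEbar(S)$. Effective divisors of bounded degree
with respect to an ample class lie in finitely many numerical classes.
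\item[(iii)] {\rm(\cite[Lemma 6.2]{Deb})} An extremal ray of negative square is
spanned by an irreducible curve.
\item[(iv)] {\rm(Mori, \cite[1.24, 1.28]{KM})} A $K_S$-negative extremal ray is spanned
by a $-1$-curve, unless $S$ is a $\PP^1$-bundle and the ray is spanned by a fibre,
or $S\simeq\PP^2$.
\end{enumerate}
\end{fact}

\section{The formula on a blow-up of $\PP^2$}\label{state}

\begin{set}\label{setting}
Let $X$ be obtained from $\PP^2$ by $r\ge1$ successive point blow-ups, whose centres
may be infinitely near, and assume $h^0(X,-K_X)\ge2$. Let $H$ be the pull-back of a
line and $E_1,\dots,E_r$ the total exceptional classes.
For an ample line bundle $L=aH-\sum_{i=1}^r b_iE_i$, put
\[
b_{r+1}:=\sqrt{L^2},\qquad
c:=3-\sum_{i=1}^{r+1}\frac{b_i}{a}=\frac{-K_X\cdot L-\sqrt{L^2}}{a}.
\]
Let $\Phi_{r+1}$ consist of the $(d;m)=(d;m_1,\dots,m_{r+1})\in\mathbb{Z}^{r+2}$ with
\[
\sum_{i=1}^{r+1}m_i^2=d^2+1,\qquad \sum_{i=1}^{r+1}m_i=3d-1,\qquad
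m_{r+1}\ge1,\qquad d\ge0.
\]
These conditions force $d\ge1$, and leave finitely many vectors for each $d$. Put
\[
A_M(L):=\min_{(d;m)\in\Phi_{r+1},\ d\le M}\frac{da-\sum_{i=1}^r m_ib_i}{m_{r+1}}.
\]
\end{set}

The next statement is \cite[Theorem 3.3]{S}, with an explicit value of $M_L$ added in
(i). We do not need $L$ to be primitive.

\begin{thm}\label{main}
In Setting \ref{setting}, the following hold.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{formula}
\eps_{\gen}(L)=\min\{A_{M_L}(L),\,-K_X\cdot L\},
\end{equation}
where $M_L=3/c$ if $c>0$, and $M_L=a/2$ if $c\le0$.
If $r\le9$ and $c\le0$, then $\eps_{\gen}(L)=-K_X\cdot L$.
\item[(ii)] If $r\le9$ and $c>0$, then {\rm(\ref{formula})} holds with
\[
M_L=\frac{2-c+\sqrt{c^2+20c+4}}{2c}.
\]
\item[(iii)] If $c=0$, then {\rm(\ref{formula})} holds with $M_L=(a^2+1)/(2a)$.
\item[(iv)] The points $x$ with $\eps(L,x)=\eps_{\gen}(L)$ form a nonempty Zariski open
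subset $U_L$ of $X$.
\end{enumerate}
\end{thm}

\begin{rem}
The conditions $r\ge1$ and $d\ge0$ are tacit in \cite{S}, and both are needed.
For $r=0$, the right side of (\ref{formula}) would be $3a$ instead of $a$.
For sixteen collinear points and $L=17H-\sum E_i$, the vector
$(-4;-1,\dots,-1,1,1)$ satisfies every condition except $d\ge0$, and it gives a
negative quotient.
\end{rem}

\begin{rem}
The number in (ii) is the positive solution $d$ of $c=2(d+3)/(d^2+d)$.
The proof of \cite[Lemma 4.3(ii)]{S} arrives at the weaker inequality
$c\le2(d+3)/(d^2+1)$. We prove the bound as stated.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{prfmain}

Unless Setting \ref{setting} is mentioned, $X$ and $L$ are only assumed to be as in
Theorem \ref{mainintro}. Put $\kappa:=-K_X\cdot L>0$.
We take $\mathbb{K}$ to be uncountable, and remove this assumption in
Remark \ref{countable}.

\subsection{Reduction to one curve}\label{first}

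Let $G$ be an integral class with $G^2\ge K\cdot G$. Then $\chi(G)\ge1$ by
Riemann--Roch. If moreover $L\cdot G\ge0$, then $h^2(G)=h^0(K-G)=0$, because $L$ is nef
and $L\cdot(K-G)<0$. Thus
\begin{equation}\label{RR}
G^2\ge K\cdot G,\ \ L\cdot G\ge0\quad\Longrightarrow\quad
G\text{ is effective on every }S_x.
\end{equation}
This applies to each member of
\[
\Phi:=\{C\in\Pic X\oplus\mathbb{Z}E\mid C^2=K\cdot C=-1,\ E\cdot C\ge1,\ L\cdot C\ge0\}.
\]
The class $-K$ is also effective on every $S_x$, since $h^0(X,-K_X)\ge2$.
Intersecting these classes with the nef class $L-\eps(L,x)E$, we get
\begin{equation}\label{upper}
\eps(L,x)\le\kappa,\qquad \eps(L,x)\le\frac{L\cdot C}{E\cdot C}
\qquad(x\in X,\ C\in\Phi).
\end{equation}
We now find a point at which one of these bounds is attained.

\begin{lem}\label{point}
There is a point $p\in X$ such that every irreducible curve $C\subset S_p$ with
$C^2<0$ and $E\cdot C>0$ is a $-1$-curve or a member of $|{-}K|$.
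\end{lem}

\begin{proof}
Let $\Theta$ be a very general member of a pencil in $|{-}K_X|$, and let $\Gamma$ be a
component of its moving part. By Bertini's theorem, $\Gamma$ has multiplicity one in
$\Theta$. Also $\Gamma^2\ge0$, since $X$ has only countably many irreducible curves of
negative square.

For $B\in\Pic X$, let $V_B$ be the image of $H^0(X,B)\to H^0(\Gamma,B|_\Gamma)$.
In characteristic zero, the Wronskian of a basis of $V_B$ is not identically zero.
So at all but finitely many smooth points of $\Gamma$, the vanishing orders of the
nonzero elements of $V_B$ are exactly $0,1,\dots,\dim V_B-1$.
As $\Pic X$ is countable, we can choose a point $p\in\Gamma$, smooth on $\Theta$, where
this holds for all $B$.

The curve $C$ is the strict transform of an irreducible curve $B\subset X$ with
$m:=\mult_pB\ge1$.

\vspace{2mm}
\noindent{\bf Case: $B\ne\Gamma$.}
Then $B$ is not a component of $\Theta$, so $-K\cdot C=\Theta\cdot B-m\ge0$.
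Suppose that equality holds. Then an equation $s\in H^0(X,B)$ of $B$ vanishes on
$\Theta$ only at $p$, and there to order exactly $m$. By the choice of $p$, some
$s'\in H^0(X,B)$ vanishes on $\Gamma$ to order exactly $m-1$ at $p$. Hence $s'/s$
restricts to a section of $\cO_\Theta(p)$ which is not a section of $\cO_\Theta$.

On the other hand, $\omega_\Theta\simeq\cO_\Theta$ by adjunction, even if $\Theta$ is
reducible or nonreduced. So $\chi(\cO_\Theta)=0$, and Riemann--Roch and duality give
\[
h^0(\cO_\Theta(p))=1+h^0(\cO_\Theta(-p))=h^0(\cO_\Theta).
\]
This is a contradiction. Therefore $K\cdot C<0$. Since $C^2<0$, the genus formula
shows that $C$ is a $-1$-curve.

\vspace{2mm}
\noindent{\bf Case: $B=\Gamma$.}
Then $m=1$, and $-1\le\Gamma^2-1=C^2<0$ gives $C^2=-1$.
If $\Gamma=\Theta$, then $C\in|{-}K|$. Otherwise neither
$K_X+\Gamma\sim-(\Theta-\Gamma)$ nor $-\Gamma$ has a nonzero section. Thus
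$p_a(\Gamma)=\chi(K_X+\Gamma)\le0$, and $C\simeq\Gamma\simeq\PP^1$.
\end{proof}

Fix such a point $p$, and put
\[
S:=S_p,\qquad \eps:=\eps(L,p),\qquad D:=L-\eps E.
\]
The class $D$ is nef but not ample on $S$, and $K\cdot D=\eps-\kappa\le0$.

\begin{prop}\label{ray}
Suppose that $\eps<\kappa$.
\begin{enumerate}
\item[(a)] There is a $-1$-curve $C\subset S$ with class in $\Phi$ and $D\cdot C=0$, so
that $\eps=(L\cdot C)/(E\cdot C)$.
\item[(b)] If $\kappa\le\sqrt{L^2}$, then $K_X^2<0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We use the four parts of Fact \ref{facts}. By (ii), $D$ vanishes on an extremal
ray $R$. If $R$ had nonnegative square, it would be spanned by $D$ by (i), and so it
would be $K$-negative. This contradicts (iv), as $S$ has Picard number at least $3$.
So by (iii), $R$ is spanned by an irreducible curve $C$ with $C^2<0$.

Since $D\cdot E>0$ and $D\cdot(-K)>0$, the curve $C$ is neither $E$ nor a member of
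$|{-}K|$. In particular $\eps\,E\cdot C=L\cdot C>0$, and Lemma \ref{point} shows that
$C$ is a $-1$-curve.

(b) The class $N:=L-\kappa E$ satisfies
\begin{equation}\label{N}
N^2\ge0,\qquad N\cdot K=0,\qquad N\cdot C=(\eps-\kappa)\,E\cdot C<0.
\end{equation}
Thus $N\cdot(C-K)<0$, although $N$ and $C-K$ both meet $L$ positively.
By Fact \ref{facts}(i), we get $0>(C-K)^2=1+K^2=K_X^2$.
\end{proof}

\subsection{Bound of the degree of the curve}\label{boundsub}

This subsection is needed only for the values of $M_L$.

\begin{lem}\label{bound}
In Setting \ref{setting}, suppose that $\eps<\kappa$. Write the curve of
Proposition \ref{ray} as $C=dH-\sum_{i=1}^r m_iE_i-m_{r+1}E$.
\begin{enumerate}
\item[(a)] If $c\le0$, then $d<a/2$.
\item[(b)] If $c>0$, then $cd\le3$.
\item[(c)] If $c>0$ and $r\le9$, then $cd(d+1)\le2(d+3)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (\ref{N}), the integer $N\cdot C$ is at most $-1$, and
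$\sum_{i=1}^rb_i^2+\kappa^2\le a^2$. So the Cauchy--Schwarz inequality gives
\[
ad+1\le\sum_{i=1}^r b_im_i+\kappa m_{r+1}\le a\sqrt{d^2+1}.
\]
Squaring, we get $2ad+1\le a^2$.

\vspace{2mm}
(b) Fix $t$ with $0<t<c$. Consider birational morphisms $f\colon S\to Y$ to smooth
surfaces which contract $C$ and for which
\[
\Delta_Y:=K_Y+tf_*H\quad\text{is not pseudo-effective.}
\]
The contraction of $C$ alone is one of them. Indeed, as $D\cdot C=0$, the class $D$
descends to a nef class on $Y$, whose product with $\Delta_Y$ is
\[
D\cdot(K+tH)=\eps-\kappa+ta\le\sqrt{L^2}-\kappa+ta=(t-c)a<0.
\]

Choose such an $f$ with $Y$ of least Picard number. Since $\Delta_Y$ is not nef, it is
negative on an extremal ray. This ray is $K_Y$-negative because $f_*H$ is nef.
If it were spanned by a $-1$-curve $e$, with contraction $g\colon Y\to Y'$, then
$\Delta_Y$ would be $g^*\Delta_{Y'}$ plus a positive multiple of $e$. So $\Delta_{Y'}$
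would not be pseudo-effective, against the choice of $Y$.

By Fact \ref{facts}(iv), the ray is therefore spanned by a curve $\ell$ which is a
fibre of a $\PP^1$-bundle $Y$, or a line in $Y\simeq\PP^2$. Put $h:=H\cdot f^*\ell$.
The inequality $\Delta_Y\cdot\ell<0$ reads
\begin{equation}\label{th}
th<2\ \text{ for a fibre},\qquad th<3\ \text{ for a line}.
\end{equation}
Taking $\ell$ through the point $f(C)$, we see that $f^*\ell-C$ is effective, so
$h\ge d$. Hence $td<3$, and we let $t$ tend to $c$.

\vspace{2mm}
(c) Keep $t$, $f$ and $h$ as in (b). It suffices to show that $td(d+1)\le2(d+3)$.
For a fibre this follows from $td<2$.
For a line, $f$ is a composite of $r+1$ blow-ups, with total exceptional classes
$e_1,\dots,e_r,C$. Write $H=hf^*\ell-\sum_{i=1}^rn_ie_i-dC$.
From $K\cdot H=-3$, $H^2=1$ and $r\le9$, we get
\[
(3h-d-3)^2=\Big(\sum_{i=1}^r n_i\Big)^2\le9\sum_{i=1}^r n_i^2=9(h^2-d^2-1).
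\]
That is, $6h(d+3)\ge10d^2+6d+18$. The right side exceeds $9d(d+1)$ by
$d^2-3d+18>0$. Multiplying by $t$ and using (\ref{th}), we obtain
$18(d+3)>9td(d+1)$.
\end{proof}

\subsection{Passage to a general point}\label{final}

\begin{prop}\label{open}
The set $U_L:=\{x\in X\mid\eps(L,x)=\eps\}$ is a Zariski open neighbourhood of $p$.
In particular $\eps_{\gen}(L)=\eps$.
\end{prop}

\begin{proof}
By Proposition \ref{ray}(a), $\eps$ equals one of the upper bounds in (\ref{upper}).
So $\eps$ is rational, and $\eps(L,x)\le\eps$ for all $x$.
Choose an integer $q>0$ such that $qD$ is integral. Since $D^2\ge0\ge K\cdot D$, the
class $qD$ is effective on every $S_x$ by (\ref{RR}).

By Fact \ref{facts}(ii), only finitely many effective classes $B\in\Pic X$ satisfy
$0<L\cdot B\le qL^2$. For each of them, put
\[
Z_B:=\{x\in X\mid \eps\mult_xB'>L\cdot B\text{ for some }B'\in|B|\}.
\]
This set is closed, being the projection of a closed subset of $|B|\times X$.
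On $Z_B$ we have $\eps(L,x)<\eps$.

Conversely, let $\eps(L,x)<\eps$. Then some irreducible curve $B$ has
$\eps\mult_xB>L\cdot B$. Its strict transform meets $D$ negatively, so it is a component
of any member of $|qD|$ on $S_x$. Hence $L\cdot B\le L\cdot qD=qL^2$, and $x\in Z_B$.
Thus $X\setminus U_L$ is the union of the finitely many $Z_B$.
\end{proof}

\begin{rem}\label{countable}
If $\mathbb{K}$ is countable, extend it to an uncountable algebraically closed field.
This changes neither $\Pic X$, nor the dimensions of linear systems, nor the Seshadri
constants at $\mathbb{K}$-points. The sets $Z_B$ are defined over $\mathbb{K}$, hence so
is the nonempty open set $U_L$. It is therefore enough to prove the theorems over
the larger field.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iv) is Proposition \ref{open}.

Identify $(d;m)$ with the class $C=dH-\sum_{i=1}^r m_iE_i-m_{r+1}E$.
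The proof of (\ref{RR}) works with $H$ in place of $L$. So when $C^2=K\cdot C=-1$, each
of the conditions $d\ge0$ and $L\cdot C\ge0$ says that $C$ is effective.
Hence $\Phi_{r+1}=\Phi$, and the quotient defining $A_M(L)$ is
$(L\cdot C)/(E\cdot C)$. By (\ref{upper}),
\[
\eps_{\gen}(L)=\eps\le\min\{A_M(L),\kappa\}\qquad\text{for every }M.
\]
If $\eps=\kappa$, equality holds for every $M$. By Proposition \ref{ray}(b), this is
the case when $r\le9$ and $c\le0$.

If $\eps<\kappa$, equality holds as soon as $M$ is at least the degree $d$ of the curve
in Proposition \ref{ray}(a). Parts (a) and (b) of Lemma \ref{bound} now give (i) and
(iii). Part (c) says that $cd^2+(c-2)d-6\le0$, which gives (ii).
\end{proof}

\subsection{Other rational surfaces}\label{hirz}

Propositions \ref{ray} and \ref{open} use no morphism to $\PP^2$, so blow-ups of
Hirzebruch surfaces need no separate treatment.

\begin{proof}[Proof of Theorem \ref{mainintro}]
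If $\eps=\kappa$, take $\Psi=\emptyset$. Otherwise take $\Psi=\{C\}$, with $C$ as in
Proposition \ref{ray}(a). The formula holds on $U_L$, and the last assertion is
Proposition \ref{ray}(b).

It remains to recall that $-1$-curves persist under deformation. The normal bundle
$\cO_{\PP^1}(-1)$ of $C$ has $H^1=0$, so the relative Hilbert scheme of the family
$(S_x)_{x\in X}$ is smooth over $X$ at $[C]$ (see \cite[Section I.2]{Kol}).
Hence the class of $C$ contains a $-1$-curve on $S_x$ for general $x$.
\end{proof}

\begin{rem}
Here too, $C$ lies in an explicit finite set. If $\kappa\le\sqrt{L^2}$, then $N$ is
effective and contains $C$, by (\ref{RR}) and (\ref{N}). So $L\cdot C\le L^2$.
If $\kappa>\sqrt{L^2}$, the proof of Lemma \ref{bound}(b), with $L$, $L^2$, $L\cdot C$
in place of $H$, $a$, $d$, gives $L\cdot C\le3L^2/(\kappa-\sqrt{L^2})$.
\end{rem}

\subsection{An example}\label{exsection}

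\begin{eg}
We recover the values at a general point found in \cite{Br}. Let $X$ be a del Pezzo
surface of degree $k=9-r$ as in Setting \ref{setting}, and let $L=-K_X$.
If $k=1$, then $c=0$, and $\eps_{\gen}(L)=1$ by Theorem \ref{main}(i).

Let $k\ge2$. A class $B-mE\in\Phi$ has $L\cdot B=m+1$ and $B^2=m^2-1$, so it contributes
$(m+1)/m$. The Hodge index theorem gives $k(m-1)\le m+1$. Thus $m\le3$ for $k=2$,
$m\le2$ for $k=3$, and $m=1$ for $k\ge4$. These bounds are attained by
\[
(6;2,\dots,2,3),\qquad(3;1,\dots,1,2),\qquad(1;1,0,\dots,0,1).
\]
So $\eps_{\gen}(L)$ is $4/3$, $3/2$ and $2$, respectively.
\end{eg}

\end{document}
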